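\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\mathrm{O}}

\begin{document}

\title[Finite size corrections via a commuting operator]{Finite size corrections for random unitary matrices via a commuting differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order $1/N^2$ correction to the spacing distribution of $N\times N$ random unitary matrices can be seen in Odlyzko's data for the Riemann zeros. Forrester and Mays characterised it, for every value of a thinning parameter, by a second order linear differential equation with Painlev\'e~V coefficients. Their proof expands a Painlev\'e~VI equation taken from the theory of integrable systems. We give a short proof which starts from the Fredholm determinant and uses no such theory. We apply Slepian's commuting differential operator to one column of the resolvent and evaluate at the two ends of the interval. The same operator also yields the known closed form of the correction, without computer algebra.
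\end{abstract}

\maketitle

\section{Introduction}

High on the critical line, the zeros of the Riemann zeta function appear to be spaced like the eigenvalues of a large random unitary matrix. The approach to the limit is slow enough to be measured, and Odlyzko found a clear pattern in the difference between the empirical and limiting spacing distributions \cite{Od01}. Building on the work of Keating and Snaith \cite{KS00}, Bogomolny et al.~\cite{BBLM06} argued that this pattern is the order $1/N^2$ correction for Haar distributed matrices from $U(N)$, with $N$ proportional to the logarithm of the height.

Forrester and Mays \cite[Prop.~3.1]{FM15} gave an analytic description of this correction. It continues to hold when the eigenvalues are thinned at random, in the manner of Bohigas and Pato \cite{BP04}. The limiting distribution is governed by the Painlev\'e~V transcendent of Jimbo et al.~\cite{JMMS80}, and the correction by a linear equation whose coefficients are polynomials in that transcendent and its derivatives. The purpose of this paper is to give a simpler proof of their theorem, which is Proposition~\ref{Pmain} below.

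The substance of the proof in \cite{FM15} lies in a quoted result, namely that the gap probability for finite $N$ satisfies an equation of Painlev\'e~VI type. This equation was found by Tracy and Widom \cite{TW94} from their theory of integrable kernels, with its auxiliary functions and coupled differential equations. It can also be obtained from Okamoto's theory of $\tau$-functions \cite{FW04}, or from Virasoro constraints together with the KP hierarchy \cite{HV10}. Later work has added an operator formula suited to numerical evaluation \cite{BFM17} and a closed form for the correction. Forrester and Shen \cite{FS25} deduced the closed form from the theorem of \cite{FM15} with the help of computer algebra. Alexander and Bornemann \cite{AB26} derived it, along with two further orders, by an algorithmic version of the Tracy--Widom calculus.

Our proof involves a single function $g$, a column of the resolvent, and its two endpoint values. The integral operator commutes with a second order differential operator, as one checks in two lines. This turns the integral equation for $g$ into a differential relation. At the endpoints the relation becomes an exact nonlinear equation, and the theorem consists of the first two Taylor coefficients of that equation in $1/N^2$. No property of the Painlev\'e equations is assumed, and the equation of \cite{JMMS80} is proved along the way.

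The ingredients are classical. For the sine kernel the commuting operator is the prolate spheroidal operator \cite{Ga61,SP61}. For finite $N$ it is that of Slepian \cite{Sl78}, and it belongs to a family classified by Morrison (see \cite{GH21}). The formula for the variation of the resolvent with the interval goes back to Krein \cite{Kr55}. Working with the two endpoint values, and with Gaudin's relation between them, follows Mehta's treatment of the sine kernel \cite{Me92}; see also \cite{TW93}. What we have not seen before is the use of the commuting operator to produce the nonlinear equation. The results themselves are known, and only the proofs are claimed as new.

The exact equation is derived in Section~\ref{S2}, and the proof of the theorem is completed in Section~\ref{S31}. The rest of the paper is supplementary. In Section~\ref{S32} we obtain the closed form, and in Section~\ref{S33} we deduce the variant of the theorem given in \cite[Prop.~3.4]{FM15}.

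\section{The gap probability for finite $N$}\label{S2}

\subsection{The Fredholm determinant and its resolvent}

Scale the eigenangles of a Haar distributed matrix from $U(N)$ to have mean spacing one, and keep each of them independently with probability $\xi$, where $0<\xi\le1$. The probability that no retained point lies in $(0,s)$ is $\det(\mathbb I-\xi\mathbb K^N_s)$, where $\mathbb K^N_s$ acts on $(0,s)$ with kernel $\sin\pi(x-y)/(N\sin(\pi(x-y)/N))$. The spacing density is
\begin{equation}\label{pN}
p^N(s;\xi)=\frac1\xi\frac{d^2}{ds^2}\det(\mathbb I-\xi\mathbb K^N_s).
\end{equation}
For these standard formulae see \cite{Fo10,FM15}. Put
\[
t=\pi s,\qquad c=\frac\xi\pi,\qquad \eps=\frac1N,\qquad
S(x)=\frac{\sin\eps x}{\eps},\qquad k(x)=\frac{c\sin x}{S(x)} .
\]
The determinant is then $E(t)=\det(I-K)$, where $K$ acts on $(0,t)$ with kernel $k(x-y)$. We treat $\eps$ as a continuous parameter. The value $\eps=0$, for which $S(x)=x$, gives the sine kernel.

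For $\eps=0$ the compact operator $K$ is $\xi$ times the compression to $(0,t)$ of the orthogonal projection onto functions with frequencies in $[-1,1]$. No nonzero function of this kind has compact support, so $\|K\|<1$. When $(0,t)$ is rescaled to $(0,1)$ the kernel becomes $tk(t(x-y))$, which is analytic in $(t,\eps^2)$. Hence, for every $T>0$, the operator $I-K$ is invertible on a complex neighbourhood of $[0,T]\times\{0\}$, and $\log E$ and the resolvent are analytic there. We work in this neighbourhood throughout, which justifies all differentiations and expansions below.

Let $R(x,y)$ be the kernel of $(I-K)^{-1}K$, and define
\[
g(x)=R(x,0),\qquad \tilde g(x)=g(t-x),\qquad a=g(0),\qquad b=g(t).
\]
All of these depend on $t$. A prime on $a$ or $b$ denotes $d/dt$, and derivatives of $g$ are written with subscripts. Since $k$ is even, $K$ commutes with the reflection $x\mapsto t-x$. Thus $\tilde g(x)=R(x,t)$ and
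\begin{equation}\label{int}
(I-K)g=k(x),\qquad (I-K)\tilde g=k(x-t).
\end{equation}
Differentiating the Fredholm series for $E$ gives minus Fredholm's first minor at $(t,t)$, that is,
\begin{equation}\label{logE}
E'=-R(t,t)E=-aE .
\end{equation}

We now differentiate the first equation in \eqref{int}. The derivative in $t$ gives $(I-K)g_t=b\,k(x-t)$. The derivative in $x$, after an integration by parts, gives $(I-K)g_x=k'(x)+a\,k(x)-b\,k(x-t)$. By \eqref{int} these say that
\begin{equation}\label{gtx}
g_t=b\tilde g,\qquad (I-K)(g_x-ag+b\tilde g)=k'.
\end{equation}
Applying the chain rule and $g_t=b\tilde g$ to $g(0)$, $g(t)$ and $g_x(t)$ in turn, we obtain
\begin{equation}\label{chain}
a'=b^2,\qquad g_x(t)=b'-ab,\qquad g_{xx}(t)=(b'-ab)'+b\,g_x(0).
\end{equation}
The first of these is Gaudin's relation.

\subsection{The commuting operator}

So far we have used only that $k$ is even. Its particular form enters through Slepian's operator
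\[
Lf=(mf_x)_x+\mu mf,\qquad m(x)=S(x)S(t-x),\qquad \mu=1-\eps^2 .
\]
The addition formulae for the sine give $m'(x)=S(t-2x)$ and
\begin{align*}
m(x)-m(y)&=S(t-x-y)S(x-y),\\
m'(x)+m'(y)&=2S(t-x-y)S'(x-y).
\end{align*}
Since $S''=-\eps^2S$ and $Sk=c\sin$, it follows that
\begin{equation}\label{comm}
(L_x-L_y)\,k(x-y)=S(t-x-y)\,\big[(Sk)''+Sk\big](x-y)=0 .
\end{equation}
The coefficient $m$ vanishes at $0$ and $t$, so integration by parts produces no boundary terms. Therefore $LK=KL$ on smooth functions.

From here on $S$ without an argument means $S(t)$.

\begin{prop}\label{Pexact}
The functions $\alpha=Sa$ and $\beta=Sb$ satisfy
\begin{equation}\label{exact}
(\beta')^2+\beta^2=(\alpha')^2+\eps^2\alpha^2 .
\end{equation}
\end{prop}

\begin{proof}
Setting $y=0$ in \eqref{comm} gives $Lk=-Sk'$. Hence $(I-K)Lg=-Sk'$, and comparison with \eqref{gtx} shows that
\begin{equation}\label{key}
Lg+S\,(g_x-ag+b\tilde g)=0 .
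\end{equation}
We evaluate \eqref{key} at $x=0$, and its $x$-derivative at $x=t$. Since $m'(0)=S$, $m'(t)=-S$ and $m''(t)=-2S'$, the results are
\[
2g_x(0)=a^2-b^2,\qquad
S\big(g_{xx}(t)+a\,g_x(t)+b\,g_x(0)+\mu b\big)+2S'g_x(t)=0 .
\]
By the first of these and \eqref{chain},
\[
g_{xx}(t)+a\,g_x(t)+b\,g_x(0)=(b'-ab)'+a(b'-ab)+b(a^2-b^2)=b''-2b^3 ,
\]
so the second reads
\begin{equation}\label{bode}
S(b''-2b^3+\mu b)+2S'(b'-ab)=0 .
\end{equation}
In terms of $\alpha$ and $\beta$, equation \eqref{bode} and the relation $a'=b^2$ give respectively
\[
\beta''+\beta=2b\,\alpha',\qquad \alpha''+\eps^2\alpha=2b\,\beta' .
\]
Thus the two sides of \eqref{exact} have the same derivative, $4b\alpha'\beta'$. Both equal $c^2$ at $t=0$.
\end{proof}

After $b$ is eliminated by means of $a'=b^2$, equation \eqref{exact} is a rescaling of the equation of Tracy and Widom \cite{TW94}. We shall not need its identification with Painlev\'e~VI.

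\section{Spacing distributions}

\subsection{The order $1/N^2$ correction}\label{S31}

Let $\sigma_N(t)=tE'(t)/E(t)=-ta(t)$. Analyticity in $(t,\eps^2)$ gives an expansion
\begin{equation}\label{sigexp}
\sigma_N=\sigma^{(0)}+N^{-2}\sigma^{(1)}+\Oh(N^{-4}),
\end{equation}
which is uniform on bounded intervals and may be differentiated any number of times. Consequently
\[
\det(\mathbb I-\xi\mathbb K_s^N)=
\exp\Big(\int_0^{\pi s}\frac{\sigma^{(0)}(t)}t\,dt\Big)
\Big(1+\frac1{N^2}\int_0^{\pi s}\frac{\sigma^{(1)}(t)}t\,dt+\Oh(N^{-4})\Big),
\]
and the expansion of the spacing density follows from \eqref{pN}. These are the functions $\sigma^{(0)}$ and $\sigma^{(1)}$ of \cite{FM15}.

\begin{prop}[Forrester and Mays]\label{Pmain}
The function $\sigma=\sigma^{(0)}$ satisfies
\begin{equation}\label{PV}
(t\sigma'')^2+4(t\sigma'-\sigma)\big(t\sigma'-\sigma+(\sigma')^2\big)=0 .
\end{equation}
The function $y=\sigma^{(1)}$ satisfies
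\begin{equation}\label{lin}
Ay''+By'+Cy=D,
\end{equation}
where
\begin{align*}
A&=2t^2\sigma'',\\
B&=-8\sigma\sigma'+12t(\sigma')^2+8t(t\sigma'-\sigma),\\
C&=-4(\sigma')^2-8(t\sigma'-\sigma),\\
D&=-\tfrac43t^2\sigma''\big(\sigma-t\sigma'-\tfrac12t^2\sigma''\big)\\
&\quad-\tfrac43(t\sigma'-\sigma)\big(3\sigma^2+2t\sigma(t-\sigma')-2t^2\sigma'(t+\sigma')\big).
\end{align*}
As $t\to0^+$,
\begin{equation}\label{bc}
\sigma^{(0)}=-\frac{\xi t}\pi-\frac{\xi^2t^2}{\pi^2}+\Oh(t^3),\qquad
\sigma^{(1)}=-\frac{\xi^2t^4}{9\pi^2}-\frac{5\xi^3t^5}{36\pi^3}+\Oh(t^6).
\end{equation}
\end{prop}

\begin{proof}
Multiplying \eqref{exact} by $4\beta^2$ gives
\[
(w')^2+4w(w-H)=0,
\]
where $w=\beta^2=S^2a'$ and $H=(\alpha')^2+\eps^2\alpha^2=a^2+(S^2a)'a'$. For the moment write $\sigma=\sigma_N$, and put $v=\sigma-t\sigma'=t^2a'$, so that $v'=-t\sigma''$. Since $S^2=t^2-\frac13\eps^2t^4+\Oh(\eps^4)$,
\[
w=v-\tfrac13\eps^2t^2v+\Oh(\eps^4),\qquad
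H=(\sigma')^2+\tfrac13\eps^2v(4\sigma-v)+\Oh(\eps^4).
\]
Therefore
\begin{multline}\label{pert}
(v')^2+4v\big(v-(\sigma')^2\big)\\
=\eps^2\Big[\tfrac23v'(t^2v)'+\tfrac43v\big(2t^2v-t^2(\sigma')^2+v(4\sigma-v)\big)\Big]+\Oh(\eps^4).
\end{multline}
On substituting $v=\sigma-t\sigma'$, the left side becomes the left side of \eqref{PV}, and the two terms in the square bracket become the two terms of $D$. Now insert \eqref{sigexp}. The terms of order $\eps^0$ give \eqref{PV}. At order $\eps^2$ the left side of \eqref{pert} contributes its linearisation at $\sigma^{(0)}$,
\[
2t^2\sigma''y''+\big(8v-4(\sigma')^2\big)(y-ty')-8v\sigma'y'=Ay''+By'+Cy,
\]
and this gives \eqref{lin}.

For the boundary conditions we use the Neumann series
\[
b=k(t)+\int_0^tk(t-x)k(x)\,dx+\cdots,
\]
which converges geometrically for small $t$. Let subscripts $0$ and $1$ denote the coefficients of $\eps^0$ and $\eps^2$. Then $k_0(x)=c+\Oh(x^2)$ and $k_1(x)=\frac c6x\sin x$. The term with $n$ integrations contributes $\Oh(t^n)$ to $b_0$ and $\Oh(t^{n+2})$ to $b_1$, so
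\[
b_0=c+c^2t+\Oh(t^2),\qquad b_1=\tfrac16ct^2+\tfrac19c^2t^3+\Oh(t^4).
\]
Integrating $a'=b^2$ from $a(0)=c$ gives $a_0=c+c^2t+\Oh(t^2)$ and $a_1=\frac19c^2t^3+\frac5{36}c^3t^4+\Oh(t^5)$. Multiplication by $-t$ gives \eqref{bc}.
\end{proof}

The boundary condition determines $\sigma^{(1)}$ among analytic solutions of \eqref{lin}. Indeed $(A,B,C)\sim-4c^2(t^2,-t,1)$ as $t\to0$, so the indicial equation is $(n-1)^2=0$, and no nonzero analytic solution of the homogeneous equation is $\Oh(t^2)$.

\subsection{The correction in closed form}\label{S32}

The commuting operator also gives the solution of \eqref{lin} explicitly. The formula is due to Forrester and Shen \cite[Prop.~2.1 and its proof]{FS25}; see \cite{AB26} for a second derivation. Write $E=E_0+\eps^2E_1+\Oh(\eps^4)$.

\begin{prop}\label{Pclosed}
With $\sigma=\sigma^{(0)}$ we have
\begin{equation}\label{closed}
\sigma^{(1)}=-\tfrac1{12}\big(t^2\sigma''+2t\sigma\sigma'\big),\qquad
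E_1=-\tfrac1{12}t^2E_0'' .
\end{equation}
\end{prop}

\begin{proof}
Take $K$, $L$, $a$ and $b$ at $\eps=0$, and let $P=(I-K)^{-1}e^{ix}$. A first order change in the kernel of $K$ changes $R$ by the same kernel with $(I-K)^{-1}$ applied in each variable. We use this twice.

First, replacing $k(x)$ by $c\sin(\lambda x)/x$ replaces $a(t)$ by $\lambda a(\lambda t)$. The $\lambda$-derivative of the kernel at $\lambda=1$ is $c\cos(x-y)$. Hence
\[
c|P(0)|^2=(ta)'=-\sigma' .
\]
Second, since $m(x)=x(t-x)$,
\[
k_1(x-y)=\tfrac c6(x-y)\sin(x-y)=\tfrac c{12}(L_x+L_y)\cos(x-y).
\]
The operator $L$ commutes with $(I-K)^{-1}$, and $(Lf)(0)=tf_x(0)$. Hence
\[
a_1=\tfrac16ct\,\mathrm{Re}\big(P_x(0)\overline{P(0)}\big).
\]
The two differentiations that led to \eqref{gtx}, now applied to $(I-K)P=e^{ix}$, give $P_t(0)=bP(t)$ and $P_x(0)=(i+a)P(0)-bP(t)$. Therefore
\[
a_1=\tfrac16t\Big(a-\tfrac12\frac d{dt}\Big)c|P(0)|^2=\tfrac16\sigma\sigma'+\tfrac1{12}t\sigma'' .
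\]
This is the first formula, because $\sigma^{(1)}=-ta_1$. Integrating $-a_1$ gives $E_1/E_0=-\frac1{12}(\sigma^2+t\sigma'-\sigma)$, which is the second.
\end{proof}

\subsection{The second characterisation}\label{S33}

In \cite[Prop.~3.4]{FM15} the second derivative in \eqref{pN} is absorbed into a different transcendent, by means of a second Painlev\'e~VI equation quoted from \cite{FW04}. This version follows from Section~\ref{S2} by algebra.

By \eqref{logE} and \eqref{chain} we have $E''=\delta E$, where $\delta=a^2-b^2$. The first terms of the Fredholm series show that $E''/S^2$ is analytic at $t=0$, with value $\mu c^2/3$. For $\eps=0$ and $t>0$ we have $\delta>0$. To see this, note that the matrix of $R$ at the points $0,t$ is the positive definite matrix of $K$ at these points plus a positive semidefinite matrix. So for small $\eps$ we may define
\[
h=\big(\log(E''/S^2)\big)',\qquad u_N(X)=t\,h(t),\qquad X=2t,
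\]
and expand $u_N=u^{(0)}+N^{-2}u^{(1)}+\Oh(N^{-4})$. In these terms
\[
p^N(s;\xi)=\frac\xi3(N^2-1)\sin^2\frac{\pi s}N\,\exp\int_0^{2\pi s}\frac{u_N(X)}X\,dX .
\]

\begin{prop}\label{Psecond}
Write $u=u^{(0)}$ and $r=Xu'-u$, with primes on these functions denoting $d/dX$. Then
\begin{equation}\label{PVu}
(Xu'')^2+(r-4)\big(r+4(u')^2\big)=0,
\end{equation}
and $y=u^{(1)}$ satisfies $\tilde Ay''+\tilde By'+\tilde Cy=\tilde D$, where
\begin{gather*}
\tilde A=8X^2u'',\qquad \tilde B=-X\tilde C+32(r-4)u',\qquad \tilde C=-8\big(2(u')^2+r-2\big),\\
\tilde D=\tfrac23\Big[Xu''(X^2r)'+X^2r\big(2(u')^2+r-2\big)+8Xu'r(r-4)-6r(r-4)^2\Big].
\end{gather*}
As $X\to0^+$,
\begin{align*}
u^{(0)}&=-\frac{X^2}{15}+\frac{X^4}{6300}-\frac{\xi X^5}{8640\pi}+\Oh(X^6),\\
u^{(1)}&=\frac{4X^2}{15}-\frac{13X^4}{6300}+\frac{\xi X^5}{1728\pi}+\Oh(X^6).
\end{align*}
\end{prop}

When multiplied out, these coefficients are the ones listed in \cite[Prop.~3.4]{FM15}.

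\begin{proof}
Put $\kappa=S'/S$ and $\nu=S^{-2}$, so that $\nu=-\kappa'=\kappa^2+\eps^2$. Define
\[
z=\frac{b'-ab}\delta,\qquad \hat a=a+2bz,\qquad \hat b=b+2az,\qquad Y=ab+(a^2+b^2)z .
\]
From the definitions,
\begin{equation}\label{alg}
2Y=a\hat b+b\hat a,\quad 2\delta z=a\hat b-b\hat a,\quad
Y^2-b^2\hat b^2=\delta(b^2+2abz+\delta z^2).
\end{equation}
Also $\delta'=-2b\delta z$, so $\hat a=-(\log E'')'$. Equations \eqref{bode} and \eqref{exact} become
\begin{gather*}
(\delta z)'=-\mu b-b\delta-(a+2\kappa)\delta z,\\
J:=Y^2-b^2\hat b^2+2\kappa b\delta z+\mu b^2-\nu\delta=0 .
\end{gather*}
Eliminating $\mu$ between them gives $bz'=Yz-\nu$. Together with $a'=b^2$ and $b'=Y-2b^2z$, this yields
\begin{equation}\label{hat}
\hat a'=\hat b^2-2\nu,\qquad b\hat b'=Y\hat b-2a\nu .
\end{equation}

Since $h=-\hat a-2\kappa$, the first equation in \eqref{hat} shows that $W:=S^2h'=4-S^2\hat b^2$. We claim that
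\begin{equation}\label{exactu}
\Big(\frac{dW}{dt}\Big)^2+4(W-4)\Big[(h+SS'h')^2+W+\eps^2W(W-4)\Big]=0 .
\end{equation}
Indeed $h+SS'h'=-(\hat a-2\kappa+SS'\hat b^2)$, so the left side equals $4S^4\hat b^2\hat J$, where
\[
\hat J=(\hat b')^2+2\kappa\hat b(\hat b'-\hat a\hat b)+(\mu+5\nu)\hat b^2-\hat b^4
-\nu(\hat a^2-4\kappa\hat a+4\nu+4\mu).
\]
Substituting $b\hat b'=Y\hat b-2a\nu$ and $Y-b\hat a=\delta z$, we find
\[
b^2\hat J-(\hat b^2-4\nu)J
=\nu\big[(2Y-a\hat b)^2-b^2\hat a^2\big]+4\kappa\nu b\big[2\delta z-a\hat b+b\hat a\big].
\]
Both brackets vanish by \eqref{alg}. Since $b$ is analytic and $b(0)\ne0$, it follows that $\hat J=0$, which proves \eqref{exactu}.

With $u=u_N$ for the moment, we have
\[
W=r-\tfrac1{12}\eps^2X^2r+\Oh(\eps^4),\qquad
h+SS'h'=2u'-\tfrac13\eps^2Xr+\Oh(\eps^4).
\]
So \eqref{exactu} says that four times the left side of \eqref{PVu} equals $\eps^2\tilde D+\Oh(\eps^4)$. As in Proposition~\ref{Pmain}, the terms of order $\eps^0$ and $\eps^2$ give the two differential equations.

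For the boundary conditions we use the classical series for the sine kernel determinant \cite[eq.~(8.114)]{Fo10},
\[
E_0=1-ct+\frac{c^2t^4}{36}-\frac{c^2t^6}{675}+\frac{c^2t^8}{17640}-\frac{c^3t^9}{291600}+\Oh(t^{10}).
\]
Together with \eqref{closed}, it gives
\begin{align*}
\log\frac{3E_0''}{c^2t^2}&=-\frac{2t^2}{15}+\frac{t^4}{1575}-\frac{ct^5}{1350}+\Oh(t^6),\\
\frac{E_1''}{E_0''}+\frac{t^2}3&=-1+\frac{8t^2}{15}-\frac{13t^4}{1575}+\frac{ct^5}{270}+\Oh(t^6).
\end{align*}
Up to an additive constant, these are the coefficients of $\eps^0$ and $\eps^2$ in $\log(E''/S^2)$. Applying $t\,d/dt$ and setting $t=X/2$ gives the stated expansions.
\end{proof}

In conclusion, both characterisations in \cite{FM15} come from the single relation \eqref{key}. The thinning parameter multiplies $K$ by a constant and does not change $L$. This is the reason it is absent from the differential equations and appears only in their boundary conditions.

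\end{document}
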